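\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The optimal uniqueness class for critical SDEs]{The optimal uniqueness class for SDEs with endpoint critical divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness in law for SDEs with divergence-free drift $b\in L^\infty_tL^{d,\infty}_x$, $d\ge2$. R\"ockner, Zhang and Zhao proved it under a Krylov estimate whose exponents depend on the size of $b$. We replace this estimate by the pathwise condition $\int|b(t,X_t)|^s\,dt<\infty$ with $s=d/(d-1)$, and show that no smaller exponent works for the whole class. For $b\in C_tL^d_x$ every $s>1$ suffices, but $s=1$ does not: there is an arbitrarily small such drift for which, from every starting point, some weak solution is almost surely at the origin at time $1$. Thus unconditional uniqueness fails at the endpoint. In contrast, for McKean--Vlasov equations with kernels bounded by $C/|x|$, including the 2D vorticity equation, integrability of the drift is enough and the Krylov estimate can be dropped.
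\end{abstract}

\maketitle

\section{Introduction and main results}

We consider, in dimension $d\ge2$, the equation
\begin{equation}\label{SDE}
X_t=X_0+\int_0^tb(r,X_r)\,dr+\sqrt2\,W_t,\qquad 0\le t\le1,\tag{SDE}
\end{equation}
with a Borel drift that satisfies
\begin{equation}\label{A}
\Div b=0,\qquad \sup_t\|b(t)\|_{L^{d,\infty}}\le M<\infty.\tag{A}
\end{equation}
This class is invariant under parabolic scaling. It contains the velocity of every planar flow whose vorticity is a measure of uniformly bounded mass. In the definition of a weak solution we ask only that $\int_0^1|b(t,X_t)|\,dt<\infty$ almost surely.

R\"ockner, Zhang and Zhao \cite[Theorems 1.1 and 1.2]{RZZ}, extending \cite{RZ} to $d=2$, obtained a Markov family of solutions with Gaussian density bounds as limits of the solutions for mollified drifts. We call these solutions, with any initial law, \emph{regular}. They proved that the regular law is the only one for which
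\begin{equation}\label{KE}
\E\int_\delta^1f(t,X_t)\,dt\le C_\delta\|f\|_{L^q(\delta,1;L^p)},\qquad \delta\in(0,1).\tag{KE}
\end{equation}
Here $(p,q)$ is a particular pair, depending on $M$, in
\[
\mathscr I=\{(p,q)\in(1,\infty)^2:\ d/p+2/q<2\}.
\]
Their uniqueness theorems for McKean--Vlasov equations carry the same condition.

The natural question is whether \eqref{KE} is needed at all and, if so, how far it can be weakened. We prove three things.
\begin{enumerate}[(i)]
\item It can be replaced by a pathwise condition that does not involve $M$.
\item The exponent in this condition is optimal. In particular, unconditional uniqueness is false, even for small drifts in $C_tL^d_x$.
\item For McKean--Vlasov equations with kernels of Biot--Savart size, \eqref{KE} is automatic.
\end{enumerate}

\subsection{Main results}

\subsubsection{Uniqueness}
For $s\ge1$ let $\cS_s$ be the class of weak solutions such that
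\[
\int_\delta^1|b(t,X_t)|^s\,dt<\infty\quad\text{almost surely, for every }\delta\in(0,1).
\]
The class $\cS_1$ contains every weak solution, and $\cS_s$ decreases with $s$. Regular solutions belong to $\cS_s$ for all $s<2$; see \eqref{wait}. We write $d'=d/(d-1)$.

\begin{theorem}[Uniqueness]\label{T1}
Let $d\ge2$ and assume \eqref{A}. A solution in $\cS_s$ has the law of the regular solution with the same initial distribution in each of the following cases:
\begin{enumerate}[(i)]
\item $s=d'$;
\item $s>2-\alpha$, where $\alpha\in(0,1)$ depends only on $d$ and $M$;
\item $s>1$ and $\inf_N\sup_t\|(|b(t)|-N)_+\|_{L^{d,\infty}}<\eps_0$, where $\eps_0>0$ depends only on $d,s,M$.
\end{enumerate}
In particular, if $b\in C([0,1];L^d)$, then uniqueness in law holds in $\cS_s$ for every $s>1$.
\end{theorem}

\subsubsection{Optimality}

\begin{theorem}[Non-uniqueness]\label{T2}
Let $d\ge2$. There is a divergence-free $b\in L^\infty_tL^d_x$, with $b(t)\in C_c^\infty$ for every $t$, such that for every $x\in\R^d$ equation \eqref{SDE} has a weak solution with
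\[
X_0=x\quad\text{and}\quad X_1=0\quad\text{almost surely.}
\]
Any one of the following can be required in addition.
\begin{enumerate}[(i)]
\item For a given $s\in(1,d')$, $\E\int_0^1|b(t,X_t)|^s\,dt<\infty$.
\item For a given $\eps>0$, $\|b\|_{L^\infty_tL^d_x}\le\eps$ and $\E\int_0^1|b(t,X_t)|^s\,dt<\infty$ for some $s=s(d,\eps)>1$.
\item For a given $\eps>0$ and a given Borel function $\Psi\ge0$ such that $\Psi(\lambda)\le C_\gamma(1+\lambda)^{1+\gamma}$ for all $\gamma>0$,
\[
b\in C([0,1];L^d),\qquad \|b\|_{L^\infty_tL^d_x}\le\eps,\qquad \E\int_0^1\Psi(|b(t,X_t)|)\,dt<\infty.
\]
\end{enumerate}
\end{theorem}

The regular solution has a density at time $1$, so its law is different. In terms of Krylov estimates the two theorems give the following.

\begin{corollary}[Krylov classes]\label{C}
Let $p,q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $d\ge3$ and $p<d-1$, then for every drift satisfying \eqref{A}, every solution satisfying \eqref{KE} is regular.
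\item If $d/p+d'/q<d'$, there is a drift satisfying \eqref{A} for which, from every starting point, two solutions with different laws satisfy \eqref{KE}.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For $d=2$, Corollary \ref{C}(ii) covers every pair in $\mathscr I$. So the exponents in \cite[Theorem 1.1]{RZZ} must depend on $M$. For $d\ge3$ they can be chosen independently of $M$, and $p=d-1$ is the threshold for large $q$.
\item Let $s_*(M)$ be the infimum of those $s$ for which uniqueness holds in $\cS_s$ for all drifts satisfying \eqref{A}. Theorems \ref{T1} and \ref{T2} give
\[
1<s_*(M)\le d',\qquad \lim_{M\to0}s_*(M)=1,\qquad \lim_{M\to\infty}s_*(M)=d'.
\]
\item We do not determine $s_*(M)$ for fixed $M$. Our examples depend on time in an essential way, and we do not decide unconditional uniqueness for time-independent drifts in $L^{d,\infty}$.
\end{enumerate}
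\end{remark}

\subsubsection{McKean--Vlasov equations}
Consider \eqref{SDE} with
\begin{equation}\label{MV}
b(t)=K(t)*\rho_t,\qquad \rho_t=\operatorname{law}(X_t),\qquad \rho_0=\zeta.\tag{MVE}
\end{equation}
For the Biot--Savart kernel $K(x)=x^\perp/(2\pi|x|^2)$ in $\R^2$, the marginals solve the vorticity equation $\partial_t\rho=\Delta\rho-\Div(b\rho)$.

\begin{theorem}[Removal of the Krylov condition]\label{T3}
Let $\Div K=0$ and $|K(t,x)|\le\kappa_0/|x|$, with $\kappa_0$ arbitrary. Every weak solution of \eqref{MV} such that
\begin{equation}\label{L1}
\int_\delta^1\!\int|b(t,x)|\,\rho_t(dx)\,dt<\infty\qquad\text{for all }\delta\in(0,1)
\end{equation}
is the regular solution for its own drift. Consequently:
\begin{enumerate}[(i)]
\item uniqueness in law holds in the class \eqref{L1} whenever the atoms of $\zeta$ satisfy the smallness assumption of \cite[Theorem 1.6]{RZZ};
\item for the Biot--Savart kernel it holds for every probability measure $\zeta$. Moreover, the vorticity equation has only one narrowly continuous probability solution that starts from $\zeta$ and satisfies \eqref{L1}.
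\end{enumerate}
\end{theorem}

\subsection{Related literature}
The subcritical theory goes back to \cite{KR}, where uniqueness is proved among solutions with $\int|b(t,X_t)|^2dt<\infty$. At the endpoint, the uniqueness theorems of \cite{RZ,RZZ}, and that of Luo and Zhao \cite{LZ} for small form-bounded coefficients, all assume a Krylov estimate. Krylov \cite{K} removes such an assumption under additional hypotheses on the coefficients.

Non-uniqueness in law for divergence-free drifts was known in supercritical spaces. A time-independent example in $L^{p,\infty}$, with $d/2<p<d$ and $d\ge3$, is in \cite[Theorem 1.3]{RZZ}. The closest result to Theorem \ref{T2} is due to L\"u and R\"ockner \cite{LR}. By convex integration they construct drifts in $L^r_tL^p_x\cap C_tL^m_x$ with $d/p+1/r>1$ and $m<d$; see also \cite{LRZ,L}. These results do not reach $m=d$. In $L^\infty_tL^d_x$ itself, Luo and Zhao \cite{LZ} found an equation without strong solutions, and Feng and Zhao \cite{FZ} found one that violates Varadhan's formula. Neither example exhibits two different laws.

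For the vorticity equation with measure data, uniqueness is due to Gallagher and Gallay \cite{GG} among solutions in $C((0,1];L^1\cap L^\infty)$. Other uniqueness classes are given in \cite{BRZ,RZZ}. Theorem \ref{T3} shows that for nonnegative solutions, \eqref{L1} already forces this regularity.

\subsection{Ideas of the proof}

\subsubsection*{Uniqueness}
Part (ii) of Theorem \ref{T1} follows from a divergence-free truncation of $b$ and the H\"older estimate for the backward equation. For part (i) we let a diffusion with smooth divergence-free drift follow $X$ at distance at most $w$. This is a generalized coupling in the sense of Kulik and Scheutzow \cite{KS}. While the coupling holds, $X$ has bounded density at resolution $w$. At that resolution, $b$ splits into a part with small Kato norm and a part that moves $X$ by only $o(w)$.

\subsubsection*{Non-unique solutions}
At each time our drift is a single moving bump. Using bumps one at a time is reminiscent of the asynchronous building blocks of Bru\`e, Colombo and Kumar \cite{BCK}, but we work directly with paths. We first allow the path to jump to a target. We then replace the jump by a ride on bumps, corrected by many short jumps, and iterate.

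A bump of small strength $a$ supplies a length of order $a$ out of a step of length $A$. The noise adds only $O(1/A)$ to the expected length of the step. With $A\asymp1/a$, each round therefore reduces the total length of the jumps by a factor $1-ca^2$.

The exponent $d'$ has a simple origin. To catch a path at resolution $w$, the bump must visit $w^{-d}$ cells, so it can spend time $w^d$ in each. Moving the path by $w$ in this time contributes $w^{d-(d-1)s}$ to $\int|b|^s$.

\subsubsection*{The nonlinear equation}
A self-induced drift is large only where two independent copies of the solution are close. We bound negative moments of their distance by It\^o's formula, as Fournier and Jourdain \cite{FJ} do for the Keller--Segel system. The estimate closes because the mass of small balls is small.

\medskip
\noindent\textbf{Organization.} Section \ref{S2} contains occupation estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

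\medskip
\noindent\textbf{Notation.} The heat kernel of $\Delta$ is $h_t$. For functions of $(t,x)$ we write $\|f\|_p=\sup_t\|f(t)\|_{L^p}$ and $\|f\|_{p,\infty}=\sup_t\|f(t)\|_{L^{p,\infty}}$, while $\|f\|_{L^p_{t,x}}$ is the space-time norm. Functions are extended by zero for $t\notin[0,1]$. All statements apply equally on subintervals of $[0,1]$.

\section{Occupation estimates}\label{S2}

\subsection{Regular solutions}
We use the following known bounds \cite[Theorem 2.1 and Remark 2.2]{RZZ}; see also \cite{QX}. If $b$ is smooth with bounded derivatives and satisfies \eqref{A}, then its transition density satisfies, with $\ell^2=t'-t$,
\begin{equation}\label{AE}
\begin{gathered}
p_{t,t'}(x,y)\le Ch_{C\ell^2}(x-y),\\
|p_{t,t'}(x,y)-p_{t,t'}(x',y)|\le C\Big(\frac{|x-x'|}{\ell}\Big)^{\alpha}\big(h_{C\ell^2}(x-y)+h_{C\ell^2}(x'-y)\big).
\end{gathered}
\end{equation}
Here $\alpha\in(0,1)$ and $C$ depend only on $d$ and $M$. Since $\Div b=0$, Nash's argument \cite{N} also gives $p_{t,t'}\le C_d\ell^{-d}$, with a constant independent of $M$. Both upper bounds pass to regular solutions.

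Let $X$ be a regular solution started at time $t_0$, and let $1\le\sigma<2$. Splitting $|b|$ at the level $\lambda=M(t-t_0)^{-1/2}$ and using Nash's bound gives $\E|b(t,X_t)|^\sigma\le C\lambda^\sigma$. By integration and Minkowski's inequality, for $t\le t_0+\ell^2$,
\begin{equation}\label{wait}
\E\int_{t_0}^t|b(r,X_r)|^\sigma dr\le CM^\sigma\ell^{2-\sigma},\qquad
\E|X_t-X_{t_0}|^\sigma\le C(1+M)^\sigma\ell^\sigma,
\end{equation}
where $C$ depends only on $d$ and $\sigma$.

\subsection{Arbitrary solutions}
Let $X$ be any weak solution on $[t_0,1]$ and let $\tau\le1$ be a stopping time. Put
\[
\nu(f)=\E\int_{t_0}^\tau f(t,X_t)\,dt,
\]
and assume $\nu(|b|)<\infty$. For $0<w\le1$ define
\begin{gather*}
G_wf(t)=\int_0^{w^2}h_r*f(t+r)\,dr,\qquad H_wf(t)=h_{w^2}*f(t+w^2),\\
S_wf(t)=\int_0^{w^2}|\nabla h_r|*f(t+r)\,dr.
\end{gather*}
For $0\le f\in C_c^\infty((0,1)\times\R^d)$ we have $(\partial_t+\Delta)G_wf=H_wf-f$ and $|\nabla G_wf|\le S_wf$. It\^o's formula therefore gives
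\begin{equation}\label{basic}
\nu(f)\le\E\,G_wf(t_0,X_{t_0})+\nu(H_wf)+\nu(|b|S_wf).
\end{equation}
Both sides are integrals of $f$ against finite measures, so \eqref{basic} holds for every Borel $f\ge0$. The right side vanishes if $f=0$ almost everywhere. Hence $\nu$ is absolutely continuous. By localization, \emph{every weak solution has a density at almost every time}, and changing $b$ on a null set has no effect.

The next lemma is a variant of the density estimates of Bogachev, Krylov and R\"ockner \cite{BKR}.

\begin{lemma}\label{Lkry}
Let $1<s<2$ and $\nu(|b|^s)<\infty$. If $1\le p<\infty$, $1<q\le\infty$ and $d/p+s/q<s$, then $\nu(f)\le C\|f\|_{L^q_tL^p_x}$ for all $f\ge0$.
\end{lemma}

\begin{proof}
First let $q=\infty$ and $d/s<p<d$. Put $s'=s/(s-1)$ and
\[
k(\lambda)=\sup\{\nu(f):\ 0\le f\le\lambda,\ \|f\|_p\le1\}\le\lambda.
\]
For such $f$ we have $H_1f=0$ at positive times, and $G_1f\le C$ because $p>d/2$. By Young's inequality,
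\[
\|S_1f\|_{ps'}\le C\int_0^1r^{-\frac12-\frac d{2ps}}dr\le C,\qquad
S_1f\le C\int_0^\infty r^{-\frac12}\min\{\lambda,r^{-\frac d{2p}}\}\,dr\le C\lambda^{1-\frac pd}.
\]
Since $(1-p/d)s'<1$, a fixed multiple of $(S_1f)^{s'}$ is admissible in the definition of $k(\lambda)$ once $\lambda$ is large. Now \eqref{basic} and H\"older's inequality give $k(\lambda)\le C+Ck(\lambda)^{1/s'}$. Thus $k$ is bounded.

In general, choose $p_0\in(d/s,d)$ with $p_0\le p-p/q$, and let $\|f\|_{L^q_tL^p_x}\le1$. Split $f(t)$ at the level $\theta(t)=1+\|f(t)\|_{L^p}^q$, or at $\theta=1$ if $q=\infty$. The lower part contributes at most $2$ to $\nu(f)$. The upper part satisfies $\int f^{p_0}\one_{f>\theta}\,dx\le\theta^{p_0-p+p/q}\le1$, so the first case applies to it.
\end{proof}

\begin{lemma}\label{Lboot}
For $1<s<\sigma<2$ there is $\eps_0=\eps_0(d,s,\sigma)>0$ with the following property. If \eqref{A} holds and $|b|\le N+g$ with $\|g\|_{d,\infty}\le\eps_0$, then $\nu(|b|^s)<\infty$ implies $\nu(|b|^\sigma)<\infty$.
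\end{lemma}

\begin{proof}
For $1<m<d$ and $1/m^*=1/m-1/d$,
\[
\|S_wf\|_{m,\infty}\le Cw\|f\|_{m,\infty},\qquad \|S_wf\|_{m^*,\infty}\le C\|f\|_{m,\infty}.
\]
The first bound is Young's inequality. The second is of the type proved in \cite{Y}. To see it, let $\|f\|_{m,\infty}=1$ and split the integral defining $S_wf$ at $r=A$. The first piece has weak $L^m$ norm at most $C\sqrt A$. The second is bounded by $CA^{(1-d/m)/2}$. Choosing $A$ so that the latter equals $\lambda/2$ gives $|\{S_wf(t)>\lambda\}|\le C\lambda^{-m^*}$.

Fix $p\in(d/s,d)$ and put $\cT f=|b|S_wf$. For $m=p$ and $m=d/\sigma$,
\[
\|\cT f\|_{m,\infty}\le C(Nw+\eps_0)\|f\|_{m,\infty}\le\tfrac12\|f\|_{m,\infty},
\]
if $\eps_0$ and $w$ are small. Since $\sigma<2$, \eqref{basic} gives $\nu(f)\le C_w\|f\|_{d/\sigma,\infty}+\nu(\cT f)$. Lemma \ref{Lkry}, used with exponents on either side of $p$, gives $\nu(f)\le C\|f\|_{p,\infty}$. Iterating the first inequality and applying the second to the remainder, we obtain
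\[
\nu(f)\le2C_w\|f\|_{d/\sigma,\infty}+C2^{-k}\|f\|_{p,\infty}.
\]
Take $f=|b|^\sigma\wedge n$, let $k\to\infty$, and then let $n\to\infty$.
\end{proof}

\section{Uniqueness for endpoint critical drifts}\label{S3}

\subsection{Exponents that depend on the drift}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
\emph{Step 1: truncation.} Let $A_{ij}=\Delta^{-1}(\partial_jb_i-\partial_ib_j)$, normalized to have mean zero on $B_1$. This matrix is antisymmetric and $\sum_j\partial_jA_{ij}=b_i$. Let $F(t)$ be the maximal function of $|\nabla A(t)|$. By the Calder\'on--Zygmund and maximal inequalities, $\|F\|_{d,\infty}\le C_dM$. Also $|b|\le C_dF$ almost everywhere.

Up to a null set, $A(t)$ is $C_d\lambda$-Lipschitz on $\{F(t)\le\lambda\}$. This is the usual Lipschitz truncation \cite{AF}. Extend the entries with $i<j$ from this set by McShane's formula, with an essential infimum to keep measurability in $t$, and complete the matrix antisymmetrically. Its divergence is a divergence-free field that equals $b$ almost everywhere on $\{F\le\lambda\}$ and is bounded by $C_d\min\{F,\lambda\}$.

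After mollification in space and time we obtain, for $\lambda\in\mathbb N$, smooth divergence-free fields $b^\lambda$ with
\[
\|b^\lambda\|_{d,\infty}\le C_dM,\quad |b^\lambda|\le C_d\lambda,\quad
|b-b^\lambda|\le C_dF\one_{F>\lambda}+e_\lambda,\quad \|e_\lambda\|_{L^{d+2}_{t,x}}\le\lambda^{-1}.
\]
Let $\alpha$ be the exponent in \eqref{AE} for the bound $C_dM$. We may assume $2-\alpha<s<2$.

\emph{Step 2: the backward equation.} Fix $\phi\in C_c^\infty$ and $t_2\in(0,1]$. Let $v_\lambda$ solve
\[
\partial_tv_\lambda+\Delta v_\lambda+b^\lambda\cdot\nabla v_\lambda=0,\qquad v_\lambda(t_2)=\phi.
\]
Put $\ell=\sqrt{t_2-t}$. Integrating \eqref{AE} against $|\phi(y)-\phi(x)|$ gives $|v_\lambda(t,x)-\phi(x)|\le C\ell$. It also gives $|v_\lambda(t,x)-v_\lambda(t,x')|\le C\ell(|x-x'|/\ell)^\alpha$ for $|x-x'|\le\ell$. Hence $v_\lambda(t)$ is bounded in $C^\alpha$, uniformly in $t$ and $\lambda$. The semigroup property and \eqref{AE} then give equicontinuity in $t$. Along a subsequence that depends only on $b,\phi,t_2$, the functions $v_\lambda$ converge locally uniformly to a bounded continuous function $v$.

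Apply Duhamel's formula on $[t,t+r]$ with $r=\min\{c\lambda^{-2},t_2-t\}$. This gives
\[
\|\nabla v_\lambda\|_\infty\le\|\nabla\phi\|_\infty+C(c\lambda^{-2})^{(\alpha-1)/2}+C\sqrt c\,\|\nabla v_\lambda\|_\infty.
\]
For small $c$ we conclude that $\|\nabla v_\lambda\|_\infty\le C\lambda^{1-\alpha}$.

\emph{Step 3: identification of the law.} Let $X\in\cS_s$ and $0<t_1<t_2$. Let $\tau_n$ be the first time at which $\int_{t_1}^t|b(r,X_r)|^sdr=n$, or $t_2$ if this is earlier. Choose $p$ with $d/s<p<d/(2-\alpha)$. We have $\|F\one_{F>\lambda}\|_p\le C\lambda^{1-d/p}$. Use It\^o's formula and Lemma \ref{Lkry} with the pairs $(p,\infty)$ and $(d+2,d+2)$:
\[
\E\big|\E[v_\lambda(\tau_n,X_{\tau_n})\mid\mathcal F_{t_1}]-v_\lambda(t_1,X_{t_1})\big|
\le C_n\lambda^{1-\alpha}\big(\lambda^{1-d/p}+\lambda^{-1}\big)\longrightarrow0 .
\]
Letting $\lambda\to\infty$ and then $n\to\infty$ yields $\E[\phi(X_{t_2})\mid\mathcal F_{t_1}]=v(t_1,X_{t_1})$. By continuity this also holds for $t_1=0$. Since $v$ does not depend on $X$, the initial law determines all finite-dimensional distributions. The regular solution is in $\cS_s$, so $X$ has its law.
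\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
We may assume $s<2$. Choose $\sigma$ with $\max\{s,2-\alpha\}<\sigma<2$. Lemma \ref{Lboot}, applied up to the stopping times at which $\int_\delta^t|b|^s$ reaches $n$, shows that $X\in\cS_\sigma$. Now use (ii). If $b\in C([0,1];L^d)$, then $\{b(t)\}$ is compact in $L^d$ and the infimum in (iii) is zero.
\end{proof}

\subsection{The exponent $d/(d-1)$}
For $d=2$, part (i) is contained in part (ii). For $d\ge3$ it rests on the following maximum principle.

\begin{proposition}\label{Pmax}
Let $d\ge3$ and assume \eqref{A}. Let $X$ be a solution on $[t_0,1]$ with $\int_{t_0}^1|b(t,X_t)|^{d'}dt<\infty$ almost surely. If $X_{t_0}$ has a density bounded by $\Gamma$, then every $X_t$ has a density bounded by $2\Gamma$.
\end{proposition}

\begin{proof}
Let $\sigma_n$ be the first time at which $\int_{t_0}^t|b(r,X_r)|^{d'}dr=n$, or $1$ if this is earlier. Fix $n$ and $\eps>0$. Since $d\ge3$, we have $b\in L^2_{t,x}+L^{2d}_{t,x}$. Hence some mollification $c$ of $b$ satisfies
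\[
\|g\|_{L^2_{t,x}}\le\eps,\qquad g:=(|b-c|-\eps)_+.
\]
The field $c$ is bounded, Lipschitz and divergence-free. Below, $o(\cdot)$ refers to $w\to0$ with $n,\eps,c$ fixed, and $C$ depends only on $d$ and $M$.

\emph{Step 1: the coupling.} Define $Y$ by $Y_{t_0}=X_{t_0}$ and
\[
dY=\big(c(t,Y)+\theta_t\big)dt+\sqrt2\,dW,\qquad \theta_t=w^{-2}Z_t\one_{t<\tau},\qquad Z=X-Y.
\]
Put
\[
\mathcal E_t=\exp\Big(-\frac1{\sqrt2}\int_{t_0}^t\theta\cdot dW-\frac14\int_{t_0}^t|\theta|^2dr\Big).
\]
Here $\tau$ is the first time at which $|Z_t|=w$, or $\mathcal E_t=1/2$, or $t=\sigma_n$. In particular $|\theta|\le1/w$.

Under $\mathcal E_1\PP$, the process $Y$ is the diffusion with drift $c$. Its density is at most $\Gamma$ because $\Div c=0$. Since $\mathcal E_1\ge1/2$, its density under $\PP$ is at most $2\Gamma$. Thus, for every cube $Q$ of the grid of side $w$,
\begin{equation}\label{cube}
\PP(t<\tau,\ X_t\in Q)\le2\Gamma(3w)^d.
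\end{equation}
We use the measure $\nu$ associated with this $\tau$.

\emph{Step 2: splitting the drift.} Let $\kappa\in(0,1)$, and for $j\ge0$ put
\[
\lambda_j=2^{-j}\kappa w^{1-d},\qquad E_j(t)=\{\lambda_{j+1}<|b(t)|\le\lambda_j\}.
\]
Call $Q$ \emph{heavy} for $(j,t)$ if $|E_j(t)\cap Q|>\eps_1^d2^{-j/2}\lambda_j^{-d}$. By \eqref{A} there are at most $(2M/\eps_1)^d2^{j/2}$ such cubes. Let $f_1=|b|$ on the part of each $E_j(t)$ that lies outside the cubes heavy for $(j,t)$, and let $f_1=0$ elsewhere. Put $f_2=|b|-f_1$.

Suppose a set $E$ satisfies $|E(t)\cap Q|\le v$ for all $t$ and $Q$. Summing over the cubes gives $|\nabla h_r|*\one_{E(t)}\le Cr^{-1/2}\min\{1,vr^{-d/2}\}$ for $r\le w^2$. Hence $S_w\one_E\le Cv^{1/d}$. The same holds for the adjoint $S_w^*$, in which $t+r$ is replaced by $t-r$. Therefore, with $\eps_1=\eps_1(d)$ small,
\begin{equation}\label{kato}
\|S_wf_1\|_\infty,\ \|S_w^*f_1\|_\infty\le C\eps_1\sum_{j\ge0}2^{-j/(2d)}\le\frac12.
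\end{equation}
For $f_2$ we use \eqref{cube} on the heavy cubes and the $d'$-th moment above the level $\lambda_0$:
\[
\nu(f_2)\le C\Gamma w^d\sum_{j\ge0}2^{j/2}\lambda_j
+\lambda_0^{1-d'}\,\E\int_{t_0}^{\sigma_n}\big(|b|^{d'}\one_{|b|>\lambda_0}\big)(t,X_t)\,dt.
\]
The first term is $C\Gamma\kappa w$. Since $\lambda_0^{1-d'}=\kappa^{1-d'}w$, the second is $o(w)$ for each fixed $\kappa$. Letting $\kappa=\kappa(w)\to0$ slowly enough, we get $\nu(f_2)=o(w)$.

\emph{Step 3: an occupation bound.} By the assumption on $X_{t_0}$ and by \eqref{cube}, the first two terms in \eqref{basic} are at most $C\Gamma\|f\|_{L^1_{t,x}}$. With $\cT f=f_1S_wf$ this gives
\[
\nu(f)\le C\Gamma\|f\|_{L^1_{t,x}}+\nu(f_2)\|S_wf\|_\infty+\nu(\cT f).
\]
By \eqref{kato},
\[
\|\cT f\|_{L^1_{t,x}}\le\tfrac12\|f\|_{L^1_{t,x}},\qquad \|S_w\cT f\|_\infty\le\tfrac12\|S_wf\|_\infty.
\]
Also $\nu(\cT^{k+1}f)\le2^{-k}\|S_wf\|_\infty\,\nu(|b|)\to0$ for bounded $f$. Iteration yields, for bounded $f\ge0$,
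\begin{equation}\label{occ}
\nu(f)\le C\Gamma\|f\|_{L^1_{t,x}}+2\nu(f_2)\|S_wf\|_\infty.
\end{equation}

We apply this twice. The function $f_1\one_{|b|>1/w}$ has $L^1_{t,x}$ norm at most $Cw^{d-1}=o(w)$, and \eqref{kato} bounds its image under $S_w$. The function $g^2\one_{|b|\le1/w}$ is at most $4w^{-2}$ for small $w$, so its image under $S_w$ is at most $C/w$. Hence
\begin{equation}\label{two}
\nu(|b|\one_{|b|>1/w})=o(w),\qquad \nu(g^2\one_{|b|\le1/w})\le C\Gamma\eps^2+o(1).
\end{equation}

\emph{Step 4: the coupling rarely fails.} The process $Z$ is absolutely continuous, and
\[
\frac{|Z_\tau|^2}{2w^2}+\int_{t_0}^\tau|\theta|^2dt=\int_{t_0}^\tau\theta\cdot\big(b(t,X)-c(t,Y)\big)\,dt.
\]
Where $|b(t,X)|\le1/w$, we use $|b(t,X)-c(t,Y)|\le\eps+g(t,X)+w\operatorname{Lip}(c)$ and Young's inequality. Elsewhere the integrand is at most $2|b(t,X)|/w$ for small $w$. By \eqref{two},
\[
\E\Big[w^{-2}|Z_\tau|^2+\int_{t_0}^\tau|\theta|^2dt\Big]\le C(1+\Gamma)\eps^2+o(1).
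\]
On $\{\tau<\sigma_n\}$, either $|Z_\tau|=w$ or $-\log\mathcal E_\tau=\log2$. Chebyshev's inequality and It\^o's isometry give $\PP(\tau<\sigma_n)\le C(1+\Gamma)\eps^2+o(1)$. On $\{\tau=1\}$ we have $|X_t-Y_t|\le w$ for all $t$. Letting $w\to0$, we find for $0\le\phi\in C_c(\R^d)$ that
\[
\E\phi(X_t)\le2\Gamma\int\phi\,dx+\|\phi\|_\infty\big(\PP(\sigma_n<1)+C(1+\Gamma)\eps^2\big).
\]
Now let $\eps\to0$ and $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Let $d\ge3$ and $X\in\cS_{d'}$. For almost every $t_0$, the variable $X_{t_0}$ has a density $\rho$. Conditioned on $\{\rho(X_{t_0})\le k\}$, the process is a solution on $[t_0,1]$ with bounded initial density. By Proposition \ref{Pmax} its density stays bounded. Since $b\one_{|b|>1}\in L^2_{t,x}$, it follows that $\int_{t_0}^1|b(t,X_t)|^2dt<\infty$ almost surely on this event. Letting $k\to\infty$ and $t_0\to0$, we get $X\in\cS_2$. Part (ii) now applies.
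\end{proof}

\section{Construction of non-unique solutions}\label{S4}

\subsection{The drift}
Fix a divergence-free $U\in C_c^\infty(\R^d;\R^d)$ that equals $e_1$ on $B_1$. For each unit vector $e$, let $U_e$ be a rotated copy that equals $e$ on $B_1$. Fix $0\le\chi\in C_c^\infty((0,1))$ with integral one, and put $\hat\chi(u)=\int_0^u\chi$.

A \emph{kick} of strength $a>0$ and scale $r$, from $y$ in the direction $e$, is the following drift on an interval $[t_0,t_0+r^2]$:
\[
b(t_0+r^2u,\,y+rx)=\frac ar\,\chi(u)\,U_e\Big(\frac{x-a\hat\chi(u)e}{L}\Big),\qquad L=L_0+\log(1+a).
\]
It satisfies $|b|\le Ca/r$ and $\|b(t)\|_{L^d}\le M(a):=C_UaL$, where we take $C_U\ge1$.

The solution that starts at $y$ ends at $y+r\xi$, where $\xi=\sqrt2B_1+a\beta$, $B$ is a Brownian motion, and $|\beta|\le\|U\|_\infty$. On the event $\{\sqrt2\sup_{u\le1}|B_u|\le L\}$ the path stays in the flat part of the bump, so $\beta=e$. The complement has probability at most $Ce^{-cL^2}$. We can therefore fix $L_0\ge1$ such that, for all $a>0$,
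\begin{equation}\label{kick}
\E\,e\cdot\xi\ge a/2,\qquad \E|\xi-ae|^2\le C.
\end{equation}

A \emph{task} of scale $\ell$ consists of a time interval of length $\ell^2$ and a \emph{target} $y\in\R^d$. We describe how to subdivide a task after translating and parabolically rescaling it, so that its interval is $[0,1]$ and its target is $0$.

The data are a countable Borel partition of $\R^d$ into \emph{cells} $C_j$, points $x_j\in C_j$, integers $N_j\ge0$, and positive numbers $\tau_j,r_j,a_j,\varrho_j$. We require
\begin{equation}\label{fit}
\sum_j\tau_j^2\le\tfrac12,\qquad 4N_jr_j^2\le\tau_j^2,\qquad \varrho_j\le1,
\end{equation}
and $N_j=0$ exactly when $x_j=0$. Place intervals $I_j$ of length $\tau_j^2$, with disjoint interiors, in $[0,\frac12]$. Starting from its left end, $I_j$ carries consecutively:
\begin{itemize}
\item a \emph{gathering task} of scale $\tau_j/\sqrt2$ with target $x_j$;
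\item for $k=0,\dots,N_j-1$, a kick of strength $a_j$ and scale $r_j$ from $(1-\frac k{N_j})x_j$ in the direction $e=-x_j/|x_j|$, followed by a \emph{correcting task} of scale $\varrho_jr_j$ with target $(1-\frac{k+1}{N_j})x_j$.
\end{itemize}
These fit into $I_j$ by \eqref{fit}. The interval $[\frac12,1]$ carries the \emph{final task}, with target $0$.

Start from the task $([0,1],0)$, which has depth $0$, and subdivide recursively. A task of depth $n$ has scale at most $2^{-n/2}$. Define $b$ as the sum of all the kicks. Their time intervals have disjoint interiors. Hence $b(t)$ is smooth, compactly supported and divergence-free for every $t$, and $\|b\|_d\le M$, where $M$ is the supremum of $M(a)$ over the strengths used. This will be finite.

\subsection{The solution}
Fix a starting point and $n\ge0$. We define a right-continuous process $X^n$ together with a random set of \emph{active} tasks.
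\begin{itemize}
\item The task of depth $0$ is active.
\item Suppose that a task of depth less than $n$ is active, and that at its left endpoint $X^n$ lies in $C_j$, in the normalized coordinates. Then its subtasks in $I_j$ and its final task are active.
\item At the right endpoint of each active task of depth $n$, the process jumps to the target of that task. Otherwise it runs as the regular solution for $b$.
\end{itemize}
Thus $X^n$ is an almost surely finite concatenation of regular solutions. A task and its final subtask have the same right endpoint and the same target. So every active task ends with $X^n$ at its target.

The \emph{offset} of an active task is the position at its left endpoint minus its target. Consider an active task of depth less than $n$, with normalized offset $x\in C_j$. Outside its active subtasks, its interval consists of $N_j$ kicks and two \emph{waiting periods}, one before the gathering task and one before the final task. In normalized coordinates the offsets of the active subtasks are
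\begin{equation}\label{off}
x-x_j+Z_1\ \ \text{(gathering)},\qquad r_j(\xi-A_je)\ \ \text{(correcting)},\qquad Z_2\ \ \text{(final)}.
\end{equation}
Here $A_j=|x_j|/(N_jr_j)$, and $\xi$ satisfies \eqref{kick}. The displacements $Z_1,Z_2$ during the waiting periods satisfy \eqref{wait} with $\ell=1$.

Let $\eta:(0,1]\to(0,1)$ be nondecreasing. Put
\[
\Lambda(\ell)=\exp\int_{\ell\wedge1}^1\eta(u)\frac{du}u,\qquad \Phi(\lambda)=\lambda\Lambda(1/\lambda),
\]
and assume $\Lambda(0+)=\infty$. The function $\Lambda$ is nonincreasing, and
\begin{equation}\label{Lam}
\Lambda(\ell')\le\Lambda(\ell)\max\{1,\ell/\ell'\}^{\eta(\ell)}\qquad(\ell\le1).
\end{equation}
In particular $\Phi(\lambda)\le\Lambda(\ell)\lambda(1+(\ell\lambda)^{\eta(1)})$. By \eqref{wait}, a regular solution run for a time at most $\ell^2$ satisfies
\begin{equation}\label{waitPhi}
\E\int\Phi(|b(t,X_t)|)\,dt\le C\ell\Lambda(\ell).
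\end{equation}
The constant is uniform when $M$ and $1/(1-\eta(1))$ are bounded.

\begin{proposition}\label{Plim}
Suppose there are $c>0$ and a finite Borel function $V(\ell,x)\ge c(\ell+|x|)\Lambda(\ell)$ with the following property. For every active task of scale $\ell$ and offset $x$, conditionally on the past at its left endpoint,
\begin{equation}\label{Lyap}
\E\sum V(\ell',x')+c\,\E\int_{\rm rest}\Phi(|b(t,X^n_t)|)\,dt\le V(\ell,x).
\end{equation}
The sum is over the active subtasks, with scales $\ell'$ and offsets $x'$. The integral is over the remaining part of the interval. Then, for every $x$, equation \eqref{SDE} has a weak solution with $X_0=x$, $X_1=0$ and $\E\int_0^1\Phi(|b(t,X_t)|)\,dt<\infty$.
\end{proposition}

\begin{proof}
Sum \eqref{Lyap} over the active tasks of depths $0,\dots,n-1$, and use \eqref{waitPhi} on those of depth $n$. This gives, uniformly in $n$,
\[
\E\sum_{\text{active, depth }n}V(\ell',x')\le V(1,x),\qquad \E\int_0^1\Phi(|b(t,X^n_t)|)\,dt\le CV(1,x).
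\]
By \eqref{wait}, the jump at the end of an active task of depth $n$ has conditional mean size at most $|x'|+C\ell'$. Let $J^n_t$ be the sum of the jumps up to time $t$. Then
\[
\E\sup_t|J^n_t|\le CV(1,x)/\Lambda(2^{-n/2})\longrightarrow0.
\]

Put $Y^n=X^n-J^n$. Then $Y^n_t=x+\int_0^tb(r,X^n_r)\,dr+\sqrt2W^n_t$ for a Brownian motion $W^n$. For $b_k=b\min\{1,k/|b|\}$ we have
\begin{equation}\label{UI}
\sup_n\E\int_0^1|b-b_k|(t,X^n_t)\,dt\le C/\Lambda(1/k)\longrightarrow0\qquad(k\to\infty).
\end{equation}
Hence $(Y^n,W^n)$ is tight in the space of continuous paths. Let $(X,W)$ be a limit in law along a subsequence.

Each $b_k$ is bounded and, for every $t$, uniformly continuous in $x$. So $\omega\mapsto\int_0^\cdot b_k(r,\omega_r)\,dr$ is continuous on path space. Also, replacing $X^n$ by $Y^n$ in this integral changes it by an amount that tends to zero in probability. The same holds for $\Phi(|b_k|)$. By monotone convergence, $\E\int_0^1\Phi(|b(t,X_t)|)\,dt<\infty$. Together with \eqref{UI}, this shows that $(X,W)$ satisfies \eqref{SDE}.

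The increments of $W^n$ after time $t$ are independent of $(Y^n,W^n)$ up to time $t$, and this passes to the limit. So $W$ is a Brownian motion in the filtration of $(X,W)$. Finally, $X^n_1=0$ gives $X_1=0$.
\end{proof}

It remains to choose the data so that \eqref{Lyap} holds.

\subsection{Large drifts}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Take $\eta\equiv s-1$, so that $\Lambda(\ell)=\ell^{1-s}$ for $\ell\le1$ and $\Phi(\lambda)=\max\{\lambda,\lambda^s\}$. Fix $\mu\in(s,d')$. Choose $\gamma\in(0,1)$ with $s+\gamma(s-1)<\mu$. Since $\mu<d'$, we can choose $\delta$ with
\[
\gamma(\mu-1)/\mu<\delta<\gamma/d.
\]
Then
\[
\mu_1:=\max\{s+\gamma(s-1),\ (1-\delta)\mu+\gamma(\mu-1)\}<\mu.
\]
All kicks will have the same strength $a\ge1$. Put $M=M(a)\ge a$ and
\[
V(\ell,x)=\ell^{2-s}\big(D+|x/(M\ell)|^\mu\big).
\]
We choose $D\ge1$ and then $a$ below. The constants $C,C_1$ depend on neither.

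Divide each shell $\{2^k\le|x|_\infty<2^{k+1}\}$, $k\ge0$, into at most $C2^{k\delta d}$ sets of diameter at most $C2^{k(1-\delta)}$. Add the central cube, and dilate everything by $M$. These are the cells. Pick $x_j\in C_j\setminus\{0\}$ and put $z_j=1+|x_j|/M$. Since $\gamma>\delta d$, we have $\sum_jz_j^{-\gamma}\le C$. Set
\[
\tau_j^2=c_0z_j^{-\gamma},\qquad N_j=\Big\lceil\frac{4|x_j|^2}{a^2\tau_j^2}\Big\rceil,\qquad r_j=\frac{|x_j|}{aN_j},\qquad \varrho_j=\frac1M.
\]
Here $c_0$ is independent of $a$, and so small that \eqref{fit} holds and $\vartheta:=c_0^{1-s/2}+2^{s/2-1}<1$. Note that $A_j=a$.

By homogeneity we may estimate the sum in \eqref{Lyap} for $\ell=1$. Let $x\in C_j$ and $z=1+|x|/M$, which is comparable to $z_j$. We use \eqref{off}, and \eqref{wait} with $\sigma=\mu<2$. The gathering task contributes at most
\[
\tau_j^{2-s}D+C\tau_j^{2-s-\mu}z^{(1-\delta)\mu}\le c_0^{1-s/2}D+Cz^{\mu_1}.
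\]
The final task contributes at most $2^{s/2-1}D+C$.

By \eqref{kick}, each correcting task contributes at most $(r_j/M)^{2-s}(D+C)$. Since $N_j\le C(Mz/(a\tau_j))^2$,
\begin{equation}\label{Nr}
N_jr_j^{2-s}=N_j^{s-1}(|x_j|/a)^{2-s}\le C(Mz/a)^s\tau_j^{2-2s}\le C(M/a)^sz^{\mu_1}.
\end{equation}
So the correcting tasks together contribute at most $CD\,M^{s-2}(M/a)^sz^{\mu_1}$. Now $M/a$ grows logarithmically and $s<2$. This is therefore at most $z^{\mu_1}$ once $a$ is large in terms of $D$.

The total is then at most $\vartheta D+C_1z^{\mu_1}$. Fix $D$ so large that $C_1(1+u)^{\mu_1}\le\frac{1-\vartheta}2(D+u^\mu)$ for all $u\ge0$, and then fix $a$. At every scale we obtain
\[
\E\sum V(\ell',x')\le\tfrac{1+\vartheta}2\,V(\ell,x).
\]
By \eqref{waitPhi} and \eqref{Nr}, the waiting periods and the kicks contribute at most
\[
C_a\ell^{2-s}(1+N_jr_j^{2-s})\le C_a'V(\ell,x)
\]
to the expectation of $\int\Phi(|b|)$. Hence \eqref{Lyap} holds with a small $c$. The lower bound on $V$ is clear, and Proposition \ref{Plim} applies.
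\end{proof}

\subsection{Small drifts}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
\emph{Step 1: parameters.} Let $\eta$ be any function as above with $\eta\le\eta_0$. We will choose constants in the order $A_0\ge1$, $D\ge4$, $\eta_0$, and they will depend only on $d$. Put $m=2d+2$ and
\[
V(\ell,x)=\ell z\,\Lambda(\ell z^{-m}),\qquad z=D+|x|/\ell.
\]
Then $V(\ell,x)\ge(\ell+|x|)\Lambda(\ell)$. The cells are the unit cubes centred at $x_j=j\in\mathbb Z^d$. For a task of scale $\ell$, set
\begin{gather*}
z_j=D+|j|,\qquad \tau_j=z_j^{-d},\qquad \ell_j=\ell z_j^{-m},\qquad a_j=\eta(\ell_j)^{1/3},\qquad \varrho_j=a_j^2,\\
A_j=A_0/a_j,\qquad N_j=\lceil|j|z_j^m/A_j\rceil,\qquad r_j=|j|/(A_jN_j)\quad(j\ne0).
\end{gather*}
For $j=0$ there are no kicks and no correcting tasks. For $j\neq0$,
\begin{equation}\label{rj}
z_j^{-m}/(2A_j)\le r_j\le z_j^{-m}.
\end{equation}
Thus $4N_jr_j^2\le4z_j^{1-m}\le\tau_j^2$, and \eqref{fit} holds for large $D$. We have $\|b\|_d\le C\eta_0^{1/3}$, which we make at most $1$. Constants $C$ do not depend on $D$ or $\eta_0$, while $C_D$ may depend on $D$.

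\emph{Step 2: the subtasks.} Let $x/\ell\in C_j$. Write $a,A,r$ for $a_j,A_j,r_j$, so that $\eta(\ell_j)=a^3$. We measure all contributions in the unit $\ell\Lambda(\ell_j)$. By \eqref{Lam}, a subtask of scale $\ell\varrho$ and offset $\ell y$ contributes at most
\begin{equation}\label{contr}
(\varrho D+|y|)\,\Theta^{a^3},\qquad \Theta=\max\Big\{1,\ \frac{(D+|y|/\varrho)^m}{\varrho z_j^m}\Big\}.
\end{equation}
We use the inequality $u^\kappa\le1+\kappa u$, valid for $u\ge0$ and $0\le\kappa\le1$.

For the gathering task, $\varrho=z_j^{-d}/\sqrt2$, so $\varrho D\le1$. By \eqref{wait}, $\E|y|^{3/2}\le C$. Also $\Theta\le(2z_j(1+|y|))^{m_1}$ with $m_1=d(m+1)$. If $m_1\eta_0\le1/2$, the mean of \eqref{contr} is at most
\[
Cz_j^{m_1a^3}\le C+Ca^3z_j.
\]

For the final task, $\varrho=1/\sqrt2$, $\E|y|^{3/2}\le C$ and $\Theta\le(2+2|y|)^{m+1}$. For small $\eta_0$, Jensen's inequality gives $\E\Theta^{a^3}\le1.1$. The mean of \eqref{contr} is then at most $\frac45D+C$.

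For a correcting task, $\varrho=a^2r$ and $|y|=rR$, where $R=|\xi-Ae|$. The gain comes from the inequality $R\le A-e\cdot\xi+|\xi|^2/(2A)$. By \eqref{kick}, we can choose $A_0$ so that
\begin{equation}\label{gain}
\E R\le A-\frac a2+\frac{Ca}{A_0}\le A-\frac a4.
\end{equation}
By \eqref{rj}, $\Theta\le(C_D(1+|\xi|)/a)^{3m+3}$. Apply the inequality above with $u=\Theta^{1/(6m+6)}$ and $\kappa=(6m+6)a^3$. This gives
\[
\Theta^{a^3}\le1+C_Da^{5/2}(1+|\xi|).
\]
Since $R\le A_0/a+|\xi|$, the mean of \eqref{contr} is at most $r(\E R+C_Da^{3/2})$. By \eqref{gain} this is at most $r(A-a/8)$, if $\eta_0$ is small in terms of $D$. The $N_j$ correcting tasks therefore contribute at most
\[
(1-c_1a^2)|j|,\qquad c_1=1/(8A_0).
\]

We may assume $c_1a^2\le1/10$. Adding the three bounds gives
\[
\E\sum V(\ell',x')\le\big(z_j-c_1a^2z_j+Ca^3z_j-\tfrac1{10}D+C\big)\,\ell\Lambda(\ell_j).
\]

\emph{Step 3: the inequality \eqref{Lyap}.} We have $z\ge z_j-\sqrt d$. By \eqref{Lam} and $m\eta_0\le1$,
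\[
V(\ell,x)\ge z\min\{1,z/z_j\}\,\ell\Lambda(\ell_j)\ge(z_j-2\sqrt d)\,\ell\Lambda(\ell_j).
\]
Fix $D$ large and then $\eta_0$ small. We obtain
\[
V(\ell,x)-\E\sum V(\ell',x')\ge\big(1+\tfrac12c_1a^2z_j\big)\,\ell\Lambda(\ell_j).
\]

By \eqref{waitPhi}, the waiting periods contribute at most $C\ell\Lambda(\ell)\le C\ell\Lambda(\ell_j)$ to the expectation of $\int\Phi(|b|)$. During a kick, $|b|\le Ca/(\ell r)\le1/(\ell r)$. Moreover $\Lambda(\ell r)\le(2A)^{a^3}\Lambda(\ell_j)\le2\Lambda(\ell_j)$ by \eqref{Lam} and \eqref{rj}. So the kicks contribute at most
\[
CN_j\,a\,\ell r\,\Lambda(\ell_j)\le Ca^2|j|\,\ell\Lambda(\ell_j).
\]
Hence \eqref{Lyap} holds with a small $c$, and Proposition \ref{Plim} applies.

\emph{Step 4: choice of $\eta$.} Decrease $\eta_0$ so that $\|b\|_d\le\eps$. For (ii), take $\eta\equiv\eta_0$ and $s=1+\eta_0$.

For (iii), the assumption on $\Psi$ lets us choose a nondecreasing $\eta\le\eta_0$ with $\eta(0+)=0$ such that, for large $\lambda$,
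\[
\Psi(\lambda)\le\lambda^{1+\eta(1/\lambda)},\qquad \eta(1/\lambda)\ge(\log\lambda)^{-1/2}.
\]
Since $\Lambda(\ell)\ge\ell^{-\eta(\ell)}$, we have $\Lambda(0+)=\infty$ and $\Psi\le C+\Phi$.

It remains to prove continuity in time. Fix $a_*>0$. For a kick of strength at least $a_*$, the number $\ell_j$ is bounded below because $\eta(0+)=0$. By \eqref{rj}, so is its scale $\ell r_j$. The time intervals of the kicks do not overlap, so there are only finitely many such kicks. The sum of all the others has $L^\infty_tL^d_x$ norm at most $M(a_*)$, which tends to $0$ with $a_*$. Each kick belongs to $C([0,1];L^d)$, and therefore so does $b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $p<d-1$, then $\||b|^{d'}\one_{|b|>1}\|_p<\infty$ by \eqref{A}. So \eqref{KE} implies $X\in\cS_{d'}$, and Theorem \ref{T1}(i) gives (i).

For (ii), choose $s\in(1,d')$ with $d/p+s/q<s$, and take the drift of Theorem \ref{T2}(i). Both the regular solution and the solution with $X_1=0$ satisfy $\E\int_0^1|b(t,X_t)|^sdt<\infty$. By Lemma \ref{Lkry}, both satisfy \eqref{KE}.
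\end{proof}

\section{McKean--Vlasov equations with critical kernels}\label{S5}

Let $X$ be as in Theorem \ref{T3}, and put $u(t,x)=\int|x-y|^{-1}\rho_t(dy)$. Then $|b|\le\kappa_0u$, and $b$ satisfies \eqref{A} with $M=C_d\kappa_0$. Fix $s=1+\gamma\in(2-\alpha,2)$, with $\alpha$ from Theorem \ref{T1}(ii).

\begin{lemma}\label{LMV}
If $t_0\in(0,1)$ and $\rho_{t_0}$ has no atoms, then $\E\int_{t_0}^{t_1}|b(t,X_t)|^sdt<\infty$ for some $t_1>t_0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Since $\rho_{t_0}$ has no atoms and $X$ is continuous, there are $R\in(0,1)$ and $t_1>t_0$ such that $\rho_t(B_R(x))\le\kappa$ for all $x$ and all $t\in[t_0,t_1]$. Let $X'$ be an independent copy of $X$, and put $Z=X-X'$.

For $\eps,\delta>0$, set $r=(|z|^2+\delta^2)^{1/2}$ and $\psi(z)=(r+\eps)^{1-\gamma}$. Direct computation gives
\[
|\nabla\psi|\le(|z|+\eps)^{-\gamma},\qquad \Delta\psi\ge(1-\gamma)(d-1-\gamma)\,r^{-1}(r+\eps)^{-\gamma},
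\]
and $|\psi(z)-\psi(z')|\le|z-z'|^{1-\gamma}$. The constant in the lower bound is positive because $\gamma<1$. By \eqref{L1}, $\E|Z_{t_1}-Z_{t_0}|<\infty$. Apply It\^o's formula to $\psi(Z)$, use the symmetry between $X$ and $X'$, and let $\delta\to0$:
\begin{equation}\label{pair}
F_\eps:=\E\int_{t_0}^{t_1}\frac{dt}{|Z_t|(|Z_t|+\eps)^\gamma}
\le C+C_1\E\int_{t_0}^{t_1}\frac{|b(t,X_t)|}{(|Z_t|+\eps)^\gamma}\,dt.
\end{equation}
Here $C$ is independent of $\eps$, and $C_1=C_1(d,\gamma)$. By \eqref{L1}, $F_\eps<\infty$. In particular,
\[
\E\int_{t_0}^{t_1}u(t,X_t)\,dt=\E\int_{t_0}^{t_1}|Z_t|^{-1}dt<\infty.
\]

The functions $|x-y|^{-1}$ and $(|x-y|+\eps)^{-\gamma}$ both decrease with $|x-y|$. By Chebyshev's integral inequality on $B_R(x)$, the product of their integrals is at most $\kappa$ times the integral of their product. Estimating the parts outside $B_R(x)$ directly, we get
\[
u(t,x)\int\frac{\rho_t(dy)}{(|x-y|+\eps)^\gamma}\le\kappa\int\frac{\rho_t(dy)}{|x-y|(|x-y|+\eps)^\gamma}+\frac2R\,u(t,x).
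\]
Inserting this into \eqref{pair} gives $F_\eps\le C'+C_1\kappa_0\kappa F_\eps$, with $C'$ independent of $\eps$. Take $\kappa=1/(2C_1\kappa_0)$ and let $\eps\to0$. Then $\E\int_{t_0}^{t_1}|Z_t|^{-s}dt<\infty$. Jensen's inequality gives $|b(t,X_t)|^s\le\kappa_0^s\,\E[|Z_t|^{-s}\mid X_t]$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For almost every $t_0$, the law $\rho_{t_0}$ has a density. Fix such a time. Let $t_*$ be the supremum of those $t\le1$ for which $\E\int_{t_0}^t|b(r,X_r)|^sdr<\infty$. By Lemma \ref{LMV}, $t_*>t_0$.

By Theorem \ref{T1}(ii), $X$ is regular on $[t_0,t]$ for every $t<t_*$. Then \eqref{wait} shows that the expectation is finite for $t=t_*$ too. Nash's bound and continuity show that $\rho_{t_*}$ has a bounded density. If $t_*<1$, Lemma \ref{LMV} contradicts the definition of $t_*$. Hence $t_*=1$. Letting $t_0\to0$ gives $X\in\cS_s$, so $X$ is regular.

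In particular, $X$ satisfies \eqref{KE} for every pair in $\mathscr I$. By \cite[Theorem 1.6]{RZZ}, solutions of \eqref{MV} with this property are unique in law when the total mass of the atoms of $\zeta$ is below a constant depending only on $d$ and $\|K\|_{d,\infty}$. This proves (i).

For (ii), let $\rho$ be a narrowly continuous probability solution of the vorticity equation that satisfies \eqref{L1}. By the superposition principle \cite{T}, on each interval $[\delta,1]$ it is the family of marginals of a weak solution of \eqref{MV}. The first part of the proof gives $\rho_t\le C/(t-\delta)$ for $t>2\delta$. Hence $\rho\in L^\infty(\delta,1;L^1\cap L^\infty)$ for every $\delta>0$. By \cite[Theorem 1.8]{RZZ}, which rests on \cite{GG}, a narrowly continuous solution with this property is determined by $\zeta$. This also determines the drift in \eqref{MV}, and therefore the law of the regular solution.
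\end{proof}

\end{document}
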